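\documentclass[prc]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Thermal Relaxation Spectrum of a Hagedorn String}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A count of states has been used to argue that the relaxation time of a hot
QCD string obeys the Vogel-Fulcher-Tammann law at the Hagedorn temperature
$T_g$. We compute this time from an equation of motion, the quantum master
equation for splitting and fusion of string phonons at fixed energy. No
closure or linearization is made. We prove that the low lying relaxation
spectrum, including the decay of quantum coherences, converges with its
multiplicities to a level matched Rouse spectrum. The relaxation time
diverges as $(T-T_g)^{-2}$, with an amplitude found in closed form. Neither
additional collision channels nor a special initial state can produce an
exponential divergence.
\end{abstract}

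\maketitle

\section{Introduction \label{intro}}

Strongly interacting matter can equilibrate in a heavy ion collision only
if its relaxation time is shorter than the collision. Near the Hagedorn
temperature\cite{Hagedorn} $T_g$, energy is stored in long strings with
exponentially many internal states. How long does one such string take to
equilibrate among these states?

Parihar, Widom and Srivastava\cite{PWS} (PWS) proposed that the string is a
glass. They obtained a law of the Vogel-Fulcher-Tammann (VFT) type,
\begin{equation}
\tau=\tau_\infty\left(\frac{T-T_g}{T}\right)^{7/2}
\exp\left[\frac{\Phi}{k_B(T-T_g)}\right],\qquad \Phi=\frac72k_BT_g,
\label{vft}
\end{equation}
by equating a ratio of relaxation times to a ratio of numbers of states. No
equation of motion enters that argument. Dynamical studies of the Hagedorn
regime have treated other variables. Boltzmann equations give equilibration
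rates for the lengths of strings in a gas\cite{Lowe,Lee,Frey}, after an
average over internal states. A recent steepest entropy ascent
analysis\cite{Damian} follows the temperature of a string sector coupled to
a reservoir, and finds that the density of states does not by itself cause
slowing down. To our knowledge, the internal relaxation time in
Eq.(\ref{vft}) has not been derived from a microscopic kinetics.

Here we derive it for the simplest inelastic kinetics, in which a phonon
splits into two and two phonons fuse into one at the golden rule rate. The
kinetics is a model. Its consequences are proved. We find that the
relaxation rates, multiplied by the longest relaxation time $\tau$, tend to
the integers
\begin{equation}
\frac12\sum_{k,\mu}k^2(m_{k\mu}+m'_{k\mu}),\qquad
\sum_{k,\mu}k\,m_{k\mu}=\sum_{k,\mu}k\,m'_{k\mu},
\label{rouse}
\end{equation}
where $k$ is a mode number, $\mu$ is a polarization and
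$m_{k\mu},m'_{k\mu}=0,1,2,\ldots$\,. For two polarizations and a pointlike
vertex,
\begin{equation}
\tau\sim\frac{675}{64\pi^6}\,\tau_0\left(\frac{T_g}{T-T_g}\right)^2
\qquad{\rm as}\qquad T\to T_g+0^+,
\label{announce}
\end{equation}
where $\tau_0$ is the collision time scale of a thermal phonon. A form
factor at the vertex changes only the amplitude.

Damping proportional to $k^2$ is familiar from the Rouse theory of
polymers\cite{Rouse}, and linearized three boson collision integrals have
been studied for one dimensional liquids\cite{Lin}. Such calculations follow
a few observables near equilibrium. They cannot exclude a glass, whose slow
variables may involve many modes or rare configurations. Most of our work
goes into proving that the string has no such variables.

The model is defined in Sec.\ref{kin}. In Sec.\ref{soft} we construct
approximate eigenoperators with the rates in Eq.(\ref{rouse}). An inequality
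for a gas of clusters is proved in Sec.\ref{gas} and applied to the string
in Sec.\ref{hard}. In Sec.\ref{spec} we show that the list of rates is
complete. The temperature dependence is found in Sec.\ref{hag}, and the
meaning of Eq.(\ref{vft}) is discussed in Sec.\ref{conc}.

\section{QCD String Kinetics \label{kin}}

We set $\hbar$ and the speed of light to one and allow any fixed number $d$
of polarizations. A mode is a pair $p=(k,\mu)$ with $k\ge1$ and
$1\le\mu\le d$. We write $|p|=k$ and denote its Bose annihilation operator
by $b_p$. A configuration $n=(n_p)$ of occupation numbers has level
$|n|=\sum_p|p|n_p$, and $e_p$ is the configuration with one quantum in mode
$p$. A string of tension $\sigma$ at level $N$ has energy
$E=\sqrt{2\pi\sigma N}$. The number of its states obeys\cite{HR,Meinardus}
\begin{equation}
\Omega=\Omega(N)\sim C_d\,N^{-(d+3)/4}\exp\left(2\pi\sqrt{dN/6}\right).
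\label{count}
\end{equation}
Define the thermal mode number $\ell$ by
\begin{equation}
N=\pi^2d\,\ell^2/6 .
\label{ell}
\end{equation}

For each unordered pair $\{p,p'\}$ and each $p''$ with $|p''|=|p|+|p'|$
there is a fusion operator
\begin{equation}
J=\left[\frac{|p||p'||p''|}{1+\delta_{pp'}}\;
g\!\left(\frac{|p|}{\ell},\frac{|p'|}{\ell}\right)\right]^{1/2}
b^\dagger_{p''}b_pb_{p'} .
\label{jump}
\end{equation}
The product of mode numbers is that of a cubic vertex with one derivative on
each leg. The form factor $g$ is any symmetric $C^1$ function on
$[0,\infty)^2$ which has bounded gradient and lies between two positive
constants. The pointlike vertex is $g=1$. The density matrix at level $N$
obeys
\begin{equation}
\frac{d\varrho}{dt}=-\kappa{\cal L}\varrho,\qquad
{\cal L}A=\frac12\sum_J\left([J^\dagger,[J,A]]+[J,[J^\dagger,A]]\right).
\label{lind}
\end{equation}
This is the exact averaged evolution when each $J$ enters the Hamiltonian
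with an independent complex white noise coefficient, as in Markovian random
coupling models\cite{Frisch}. Its diagonal part is the golden rule master
equation. Two configurations $n,n'$ related by a fusion form an {\em edge},
which is crossed in either direction at the rate $\kappa W$ with
$W=|\langle n'|J|n\rangle|^2$. For $p\ne p'$,
\begin{equation}
W=g\,|p||p'||p''|\;n_pn_{p'}(n_{p''}+1).
\label{rate}
\end{equation}
A mode with $|p|\approx\ell$ takes part in about $\ell$ channels of strength
$\ell^3$. We therefore define the collision time scale by
$\tau_0=1/(\kappa\ell^4)$.

The operator ${\cal L}$ is self-adjoint and nonnegative for
$(A,B)=\Omega^{-1}{\rm Tr}A^\dagger B$. It annihilates the microcanonical
state. If its eigenvalues are $0=\Lambda_0\le\Lambda_1\le\cdots$, the
relaxation time is $\tau=1/(\kappa\Lambda_1)$. Let $\langle\cdot\rangle$
and ${\rm P}$ refer to the uniform distribution on $|n|=N$. For a real
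diagonal operator $f(n)$,
\begin{equation}
\|f\|^2=\langle f^2\rangle,\qquad
{\cal E}(f)\equiv(f,{\cal L}f)=\frac1\Omega\sum_{\rm edges}W\,[f(n)-f(n')]^2 .
\label{form}
\end{equation}
Limits are taken as $N\to\infty$, possibly along a subsequence. Positive
constants $C,c$ depend only on $d$ and $g$ unless stated otherwise.

We need some equilibrium facts (see Ref.\cite{Fristedt} for $d=1$). For any
configuration $v$ one has ${\rm P}(n\ge v)=\Omega(N-|v|)/\Omega(N)$, so
Eq.(\ref{count}) gives
\begin{equation}
{\rm P}(n\ge v)\le Ce^{-|v|/2\ell},\qquad
{\rm P}(n\ge v)=[1+o(1)]\,e^{-|v|/\ell}.
\label{geom}
\end{equation}
The first relation holds for all $v$, and the second holds uniformly for
bounded $|v|/\ell$. Monomials in $n$ are positive combinations of the
indicators of $n\ge v$. For $y_p=|p|n_p/\ell$ this has two consequences.

(a) Each moment of $y_p$ is bounded uniformly in $p$ and $N$. Any fixed
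finite set of the $y_p$ converges, in law and in moments, to independent
exponential variables of mean one.

(b) Let $Y_j$ stand for $1(n_{j\mu}\ge1)$, for $y_{j\mu}$, or for
$y_{j\mu}y_{j+k,\mu'}$ with $k\ge1$ fixed. Let the functions $\psi_N$ have a
common polynomial bound and converge locally uniformly on $(0,\infty)$ to a
piecewise continuous limit. Then $\ell^{-1}\sum_j\psi_N(j/\ell)Y_j$
converges in every $L^\alpha$, $\alpha<\infty$, to a constant. The constant
is the integral obtained from independent geometric occupation numbers of
mean $\bar n(j/\ell)$, where $\bar n(x)=1/(e^x-1)$.

To see (b), note that each moment of $Y_j$ is bounded by a decaying
exponential in $j/\ell$. Very small and very large $j/\ell$ are thus
negligible. In the remaining range Eq.(\ref{geom}) gives the mean of the
sum. It also shows that the covariances tend uniformly to zero, apart from
the $O(\ell)$ pairs of terms which share a mode. Convergence in $L^2$ and
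the moment bounds give convergence in $L^\alpha$.

\section{Soft Modes \label{soft}}

Fix $K$ and call a mode soft if $|p|\le K$. Put $z_p=\sqrt{|p|/\ell}\,b_p$.
Let $A$ be a fixed normal ordered polynomial in the soft
$z_p^\dagger,z_p$ which conserves the level. We identify $A$ with its symbol
in $\bar z,z$. Constants in this section may depend on $A$ and $K$.

Only finitely many $J$ have both $p$ and $p'$ soft. Each is of order
$\ell^{3/2}$ in the variables $z$, and each commutator costs a factor
$1/\ell$. By (a), their contribution to ${\cal L}A$ has norm $O(\ell)$.

Every other contributing $J$ is proportional to $b_pB$, where $|p|=k\le K$,
$B=b^\dagger_{p''}b_{p'}$ and $|p'|=j>K$. Its contribution is
\begin{equation}
kH_j\left[B^\dagger B\left(\tfrac12\{b_p^\dagger b_p,A\}-b_p^\dagger Ab_p\right)
+BB^\dagger\left(\tfrac12\{b_pb_p^\dagger,A\}-b_pAb_p^\dagger\right)\right],
\end{equation}
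with $H_j=j(j+k)g(k/\ell,j/\ell)$. Here $BB^\dagger=n_{p''}(n_{p'}+1)$ and
$B^\dagger B-BB^\dagger=n_{p'}-n_{p''}$. The first round bracket has symbol
$\frac12(z_p\partial_p+\bar z_p\bar\partial_p)A$. The two round brackets add
up to $-(k/\ell)\partial_p\bar\partial_pA$. Hence
\begin{equation}
\ell^{-2}{\cal L}A=\sum_{|p|\le K}\left[-U_p\,\partial_p\bar\partial_p
+\tfrac12V_p\,(z_p\partial_p+\bar z_p\bar\partial_p)\right]A+O(1/\ell),
\label{action}
\end{equation}
where the coefficients involve only modes above $K$:
\begin{align}
U_p&=\frac{k^2}{\ell^3}\sum_{j>K}\sum_{\mu,\mu'}H_j\,n_{j+k,\mu'}(n_{j\mu}+1),
\nonumber\\
V_p&=\frac{kd}{\ell^2}\sum_{j>K}\sum_\mu H_j(n_{j\mu}-n_{j+k,\mu})
=\frac{kd}{\ell^2}\sum_{j>K}\sum_\mu(H_j-H_{j-k})\,n_{j\mu}.
\end{align}
In the last sum $H_j=0$ for $j\le K$. The ratio $(H_j-H_{j-k})/j$ is bounded
by $C(1+j/\ell)$, and it tends to $k[x^2g(0,x)]'/x$ as $j/\ell\to x>0$. Fact
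(b) therefore applies to both coefficients. An integration by parts with
$-\bar n'=\bar n(\bar n+1)$ shows that they have the same limit,
\begin{equation}
U_p,\,V_p\to k^2G,\qquad
G=d^2\int_0^\infty g(0,x)\,\frac{x^2e^x\,dx}{(e^x-1)^2}.
\label{G}
\end{equation}
For $g=1$ one has $G=\pi^2d^2/3$. By (a) and H\"older's inequality, $U_p$
and $V_p$ may be replaced by this limit in Eq.(\ref{action}) with an error
of norm $o(1)$.

The resulting Ornstein-Uhlenbeck operator is diagonal in the complex Hermite
polynomials
\begin{equation}
P_{mm'}=\prod_p\frac{e^{-\partial_p\bar\partial_p}\,\bar z_p^{\,m_p}z_p^{m'_p}}
{\sqrt{m_p!\,m'_p!}},\qquad |m|=|m'|.
\end{equation}
These span the level conserving polynomials. The trace of a monomial
vanishes unless it preserves every $n_p$, and reordering changes it by
$O(1/\ell)$. By (a), normalized traces tend to complex Gaussian averages, so
the $P_{mm'}$ are asymptotically orthonormal. We have shown that
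\begin{equation}
\left\|(\ell^{-2}{\cal L}-\lambda_{mm'})P_{mm'}\right\|\to0,\qquad
\lambda_{mm'}=\frac G2\sum_p|p|^2(m_p+m'_p).
\label{quasi}
\end{equation}
It remains to prove that ${\cal L}$ has no other eigenvalues of order
$\ell^2$ or smaller.

\section{Cluster Gas \label{gas}}

Bose occupation numbers can be built from independent Poisson clusters, and
we first prove an inequality for such a gas. Let the species $\gamma$ have
positive integer sizes $|\gamma|$, with finitely many species of each size.
Let their activities $\lambda_\gamma>0$ obey
\begin{equation}
\frac12\le\sum_{|\gamma|=a}\lambda_\gamma\le d\,\frac{\sigma_1(a)}{a}
\qquad(a=1,2,\ldots),
\label{act}
\end{equation}
where $\sigma_1(a)=a\sum_{r|a}r^{-1}$ is the sum of the divisors of $a$.
Then $a/2\le\sum_{|\gamma|\le a}\lambda_\gamma\le2da$. A state $\omega$
contains $\omega_\gamma$ clusters of each species and has size
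$|\omega|=\sum|\gamma|\omega_\gamma$. For $0<\theta\le1$ put
$\pi_\theta(\omega)=\prod_\gamma(\theta\lambda_\gamma)^{\omega_\gamma}/\omega_\gamma!$.
For an integer $M$ and a real function $F$ define
\begin{align}
Z_M&=\sum_\omega\pi_\theta(\omega)(M-|\omega|)_+,\qquad
{\cal V}_M(F)=\sum_\omega\pi_\theta(\omega)(M-|\omega|)_+[F(\omega)-\bar F]^2,
\nonumber\\
{\cal G}_M(F)&=\sum_{\omega,\gamma}\pi_\theta(\omega)\lambda_\gamma
(M-|\omega|-|\gamma|)_+[F(\omega+\gamma)-F(\omega)]^2 .
\end{align}
Here $\bar F$ is the mean in the ensemble $Z_M$, and all three sums vanish
for $M\le0$. We shall prove that ${\cal V}_M\le C\theta{\cal G}_M$ for all
$M$. The method adapts field dynamics localization\cite{CFYZ,CE,AKV}, with
correlations estimated by a local limit theorem in the spirit of
Ref.\cite{Caputo}. The point is to bound the correlations in terms of the
single variable $u=\theta M$.

(i) {\em Correlations.} The mean and second factorial moment of the cluster
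numbers are
\begin{equation}
\rho_\gamma(M)=\theta\lambda_\gamma Z_{M-|\gamma|}/Z_M,\qquad
\rho_{\gamma\gamma'}=\rho_\gamma(M)\,\rho_{\gamma'}(M-|\gamma|).
\label{rho}
\end{equation}
With $|\phi|^2=\sum\rho_\gamma\phi_\gamma^2$, the variance of
$\sum\phi_\gamma\omega_\gamma$ is $|\phi|^2+Q$, where
$Q=\sum\phi_\gamma\phi_{\gamma'}(\rho_{\gamma\gamma'}-\rho_\gamma\rho_{\gamma'})$.
We claim that
\begin{equation}
Q\le\epsilon(u)\,|\phi|^2,\qquad \epsilon(u)=C\min(u,u^{-1/4}).
\label{corr}
\end{equation}
Since $Z_M$ increases with $M$, one has $\sum_\gamma\rho_\gamma(M')\le2du$
for all $M'\le M$. The Schwarz inequality then gives $Q\le2du|\phi|^2$. Only
large $u$ needs further work.

Take independent Poisson variables $\omega_\gamma$ of means
$\theta\lambda_\gamma q^{|\gamma|}$, and an independent integer $s\ge1$ with
probability proportional to $sq^s$. Choose $q=e^{-1/h}$ so that
$Y=s+|\omega|$ has mean $M$. The probability of $Y=M'$ is proportional to
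$q^{M'}Z_{M'}$. Large $u$ forces $h\ge1$. With $\nu=\theta h$, partial
summation gives
\begin{equation}
\sum_\gamma\theta\lambda_\gamma|\gamma|^jq^{|\gamma|}\asymp\nu h^j
\qquad(0\le j\le4),
\label{mom}
\end{equation}
where $\asymp$ means equality up to constant factors. Thus
$u\asymp\nu+\nu^2$, so $\nu\asymp\sqrt u$. The standard deviation of $Y$ is
$\Delta\asymp h\sqrt\nu$.

Let $\chi(x)$ be the characteristic function of $Y-M$. For $|x|\le\pi$ one
has $|1-qe^{ix}|^2\ge(1-q)^2(1+ch^2x^2)$ and
$\sum_aq^a(1-\cos ax)\ge(1-q)^{-1}-|1-qe^{ix}|^{-1}$. With the lower bound
in Eq.(\ref{act}) this gives
\begin{equation}
|\chi(x)|\le\frac{C}{1+h^2x^2}\exp\left[-c\nu\min(1,h^2x^2)\right],
\label{chi}
\end{equation}
where the prefactor comes from $s$. The third derivative of $\ln\chi$ is
$O(\nu h^3)$, so $\chi(x/\Delta)\to e^{-x^2/2}$ as $u\to\infty$. By
Eq.(\ref{chi}) and dominated convergence, $\Delta$ times the probability of
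$Y=M-a$ equals $(2\pi)^{-1/2}e^{-a^2/2\Delta^2}+o(1)$, uniformly in $a$. For
$u$ above a constant $u_0$ we conclude that
\begin{equation}
\rho_\gamma\le C\theta\lambda_\gamma q^{|\gamma|}\ \ (\text{all }\gamma),\qquad
\rho_\gamma\ge c\,\theta\lambda_\gamma q^{|\gamma|}\ \ (|\gamma|\le\Delta),\qquad
\int_{|x|\le1/h}x^2\chi(x)\,dx>0 .
\label{llt}
\end{equation}

First let $\phi$ be supported on $|\gamma|\le\Delta$. Put
$\psi(x)=\sum_\gamma\theta\lambda_\gamma q^{|\gamma|}\phi_\gamma(e^{i|\gamma|x}-1)$,
and write $[\psi]=\int\psi\chi/\int\chi$ with integrals over $[-\pi,\pi]$.
Fourier inversion of Eq.(\ref{rho}) gives $Q=[\psi^2]-[\psi]^2$. Since
$[\psi]$ is real, $Q\le[\psi^2]$. By Eqs.(\ref{mom}) and (\ref{llt}) and the
Schwarz inequality,
\begin{equation}
|\psi|\le C\sqrt\nu\,|\phi|,\qquad
\psi=i\alpha x+O(\sqrt\nu\,h^2x^2|\phi|),\qquad
|\alpha|\le C\sqrt\nu\,h|\phi|,
\end{equation}
with $\alpha$ real. On $|x|\le1/h$ one therefore has
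$\psi^2=-\alpha^2x^2+O(\nu h^3|x|^3|\phi|^2)$. The first term contributes a
nonpositive amount by Eq.(\ref{llt}). The second contributes at most
$C\nu(h/\Delta)^3|\phi|^2\le C\nu^{-1/2}|\phi|^2$. The range $|x|>1/h$
contributes at most $C\nu^{3/2}e^{-c\nu}|\phi|^2$.

For the larger clusters we have
\begin{equation}
\sum_{|\gamma|>\Delta}\rho_\gamma(M')\le C\nu e^{-c\sqrt\nu}
\qquad\text{for all }M'\le M .
\end{equation}
If $\theta M'>u_0$, this follows from Eq.(\ref{llt}) at $M'$, where $q$ is
no larger. Otherwise $M'\le u_0h/\nu<\Delta$ for large $u$, and the sum
vanishes. The Schwarz inequality and Eq.(\ref{rho}) now bound all terms of
$Q$ which involve a cluster larger than $\Delta$ by
$C(u\nu e^{-c\sqrt\nu})^{1/2}|\phi|^2$. This proves Eq.(\ref{corr}).

(ii) {\em Integration over the activity.} Let
$F_\gamma(\omega)=F(\omega+\gamma)$, and let $\bar F_\gamma$ be its mean in
the ensemble $Z_{M-|\gamma|}$. The covariance of $F$ and $\omega_\gamma$ is
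$\rho_\gamma(\bar F_\gamma-\bar F)$. Taking
$\phi_\gamma=\bar F_\gamma-\bar F$ in Eq.(\ref{corr}) and using the Schwarz
inequality, we obtain
\begin{equation}
\sum_\gamma\rho_\gamma(\bar F_\gamma-\bar F)^2\le[1+\epsilon(u)]\,{\cal V}_M(F)/Z_M .
\label{dual}
\end{equation}
Now $\partial_\theta\pi_\theta(\omega)=\sum_\gamma\lambda_\gamma\pi_\theta(\omega-\gamma)$,
and ${\cal V}_M$ is stationary with respect to $\bar F$. Hence
\begin{align}
\partial_\theta{\cal V}_M(F)&=\sum_\gamma\lambda_\gamma\left[
{\cal V}_{M-|\gamma|}(F_\gamma)+Z_{M-|\gamma|}(\bar F_\gamma-\bar F)^2\right],
\nonumber\\
\partial_\theta{\cal G}_M(F)&=\sum_\gamma\lambda_\gamma\,{\cal G}_{M-|\gamma|}(F_\gamma).
\label{flow}
\end{align}
The function $I(u)=\exp\int_0^u\epsilon(u')\,du'/u'$ is increasing and
bounded. We show by induction on $M$ that
${\cal V}_M\le\theta I(\theta M){\cal G}_M$ for all $F$ and $\theta$. Both
sides vanish for $M\le1$. Eqs.(\ref{dual}) and (\ref{flow}) and the
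induction hypothesis give
\begin{equation}
\partial_\theta\left[\frac{{\cal V}_M(F)}{\theta I(\theta M)}\right]
\le\sum_\gamma\lambda_\gamma\frac{{\cal V}_{M-|\gamma|}(F_\gamma)}{\theta I(\theta M)}
\le\partial_\theta{\cal G}_M(F).
\end{equation}
As $\theta\to0$, both ${\cal V}_M/\theta$ and ${\cal G}_M$ tend to
$\sum_\gamma\lambda_\gamma(M-|\gamma|)_+[F(\gamma)-F(0)]^2$. Integration
completes the induction. At $\theta=1$ we have the result of this section,
\begin{equation}
{\cal V}_M(F)\le C\,{\cal G}_M(F),
\label{poinc}
\end{equation}
with one constant for all $M$ and all activities obeying Eq.(\ref{act}).

\section{Hard Modes \label{hard}}

Say that a sequence of real functions $f=f_N$ {\em tends weakly to zero} if
$\langle f\varphi\rangle\to0$ for every bounded, almost everywhere
continuous function $\varphi$ of finitely many $y_p$. In this section we
suppose that $\|f\|\le1$, that ${\cal E}(f)=O(N)$ and that $f$ tends weakly
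to zero. We shall deduce that $\|f\|\to0$.

The idea is to single out one energetic phonon as a reservoir for the rest.
For a configuration $\eta$ with $|\eta|<N$ put
\begin{equation}
s=N-|\eta|,\qquad w(\eta)=(s-s_0)_+,\qquad s_0=\lfloor\ell/8\rfloor,\qquad
F_\mu(\eta)=f(\eta+e_{(s,\mu)}).
\end{equation}
For functions of $\eta$ define a scalar product and a quadratic form,
\begin{equation}
(F,F')_*=\frac1{N\Omega}\sum_\eta wFF',\qquad
{\cal D}(F)=\frac1{N\Omega}\sum_{\eta,p}|p|\,\eta_p\,s(s+|p|)\,[F(\eta)-F(\eta-e_p)]^2 .
\label{D}
\end{equation}
Each term of ${\cal D}(F_\mu)$ describes the fusion of a quantum $p$ with
the reservoir phonon. Its coefficient is at most $CW$, also when
$p=(s,\mu)$, and each edge occurs at most twice. Hence
${\cal D}(F_\mu)\le C{\cal E}(f)/N=O(1)$.

If $\varphi$ depends only on modes with $|p|\le s_0$, then
\begin{equation}
(F_\mu,\varphi)_*=\langle f\varphi B_\mu\rangle,\qquad
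(1,\varphi)_*=\langle\varphi B_\mu\rangle,\qquad
B_\mu=\frac1N\sum_s(s-s_0)_+1(n_{s\mu}\ge1).
\label{B}
\end{equation}
One has $0\le B_\mu\le1$, so $\|F_\mu\|_*^2=\langle f^2B_\mu\rangle\le1$ and
$\|1\|_*\le1$. By (b), $B_\mu$ tends in $L^2$ to a positive constant.

We proceed in four steps. They use path comparison\cite{DSC}: the squared
change of a function along $i$ edges is at most $i$ times the sum of its
squared changes on those edges.

(i) {\em Building the reservoir.} A configuration need not contain an
energetic phonon, so we make one by fusion. Fix $K\ge2$. For $p=(k,\mu)$
write $jp=(jk,\mu)$. Let stage $j$ consist of $R_j$ repetitions of the
fusion $p+jp\to(j+1)p$. For $k>K$ take $R_j=1$ for all $j\ge0$. For $k\le K$
take $R_j=1$ when $j\ge K$, and $R_{j-1}=KR_j^2$ when $1\le j\le K$. The
repetitions supply Bose enhancement to the next stage. In both cases
\begin{equation}
\beta_j\equiv\frac{R_j^2}{j^2R_{j-1}}\qquad\text{obeys}\qquad
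\frac1{k^2}\sum_{j\ge1}\beta_j\le\frac3K .
\label{beta}
\end{equation}

Call $(p,r)$ admissible for $n$ if $\ell/2k<r\le\lceil n_p/2\rceil$, and
give it weight $k$. The total admissible weight is at least
$N/2-d\ell^2/4\ge N/3$ for every $n$. For an admissible pair, run stages
$1,\ldots,r-1$ starting from $n$. When $k\le K$, admissibility gives
$n_p>\ell/2K$, which for large $N$ is much larger than all the $R_j$. Thus in
all cases $n_p\ge R_0$, and mode $p$ holds at least $n_p/4$ quanta before
each fusion. In stage $j\ge2$, mode $jp$ holds at least $R_{j-1}/2$ quanta
before each fusion. Every edge of stage $j\ge1$ therefore has
\begin{equation}
W\ge c\,k^3j^2n_pR_{j-1}.
\end{equation}

For fixed $p$, all paths follow the same sequence of displacements. An edge
of stage $j$ is thus used by at most $R_j$ starting points. Let $f_j(n)$ be
the change of $f$ during stage $j$. Let ${\cal E}_{pj}$ be the part of
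${\cal E}(f)$ due to that fusion; different $(p,j)$ give different fusions.
Summing over those $n$ for which stage $j$ occurs,
\begin{equation}
\Omega^{-1}\sum_nn_p\,f_j(n)^2\le C\beta_jk^{-3}{\cal E}_{pj}.
\label{stage}
\end{equation}
The squared change along a whole path is at most
$(\sum_j\beta_j)\sum_jf_j^2/\beta_j$, and there are at most $n_p$ values of
$r$. By Eqs.(\ref{beta}) and (\ref{stage}), the weighted sum of these squared
changes, averaged over $n$, is at most $C{\cal E}(f)/K$.

Each path ends at a configuration $\eta+e_{(s,\mu)}$ with $s=kr>\ell/2$. For
fixed $(p,r)$ the map $n\mapsto\eta$ is one to one. The weight arriving at
$(\eta,\mu)$ is therefore at most $\sum_{k|s}k=\sigma_1(s)$, and
\begin{equation}
\frac13\|f\|^2\le\frac2{N\Omega}\sum_\mu\sum_{\eta:\,s>\ell/2}\sigma_1(s)F_\mu(\eta)^2
+\frac CK\,\frac{{\cal E}(f)}N .
\label{built}
\end{equation}

To replace $\sigma_1$ by $w$, let $L=\lceil\ln N\rceil$. Compare $\eta$ with
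$\eta+ie_{(1,1)}$ and average over $0\le i<L$. Over $L$ consecutive integers
not exceeding $N$, the sum of $\sigma_1(s)/s$ is at most
$\sum_{r\le N}(L/r+1)/r\le CL$. An endpoint with reservoir size $s'$
therefore receives weight at most $Cs'$. This is at most $Cw$, since
$s'\ge\ell/4$. An edge receives weight at most $CL^2s'\ln N$, whereas its
coefficient in Eq.(\ref{D}) is at least $s'^2$. The ratio tends to zero.
Since $K$ was arbitrary, Eq.(\ref{built}) yields
\begin{equation}
\|f\|^2\le C\sum_\mu\|F_\mu\|_*^2+o(1).
\label{reduce}
\end{equation}
It suffices to show that $\|F\|_*\to0$ for each $F=F_\mu$. In the rest of
this section $y_p=|p|\eta_p/\ell$.

(ii) {\em Large amplitudes.} Fix $R\ge2$. If $s>R\ell$, compare $\eta$ with
the configurations $\eta'=\eta+e_{(j,1)}$ for $s/4\le j\le s/2$. This gives
\begin{equation}
w(\eta)F(\eta)^2\le10\sum_j\left\{F(\eta')^2+[F(\eta)-F(\eta')]^2\right\}.
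\end{equation}
A given $\eta'$ occurs at most $\sqrt{2N}$ times, because that bounds the
number of its distinct occupied mode numbers. Also $w(\eta')\ge R\ell/4$.
Each edge occurs once and has coefficient at least $c\ell^3$ in
Eq.(\ref{D}). The region $s>R\ell$ thus contributes at most $C/R+o(1)$ to
$\|F\|_*^2$.

Next fix $p$, and suppose that $s_0<s\le R\ell$ and $y_p>R^6$. Compare
$\eta$ with $\eta'=\eta-ie_p$, where $i=\lceil R^2\ell/|p|\rceil$. This map
is one to one, and $w(\eta)\le w(\eta')/R$. An edge on the connecting paths
receives weight at most $2R\ell i^2\le CR^5\ell^3$. Its coefficient in
Eq.(\ref{D}) is at least $cR^6\ell^3$. Altogether,
\begin{equation}
\|F\,1(y_p>R^6)\|_*^2\le C\,[1+{\cal D}(F)]/R+o(1).
\label{tight}
\end{equation}

(iii) {\em Averaging over the hard modes.} Fix $K$ again. Put
$\zeta_p=e^{-K|p|/\ell}$ for $|p|\le K$, and $\zeta_p=1$ otherwise. For a
configuration $\xi$ let $\varpi(\xi)=\prod_{p:\,\xi_p>0}(1-\zeta_p)$, which
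vanishes unless $\xi$ is supported on $|p|\le K$. Summing a geometric series
in each mode gives
\begin{equation}
\sum_{\xi\le\eta}\varpi(\xi)\,\zeta^{\eta-\xi}=1,\qquad
\zeta^v\equiv\prod_p\zeta_p^{v_p}.
\label{unity}
\end{equation}
Let $\bar F(\xi)$ be the mean of $F$ over $\eta\ge\xi$ with weight
$\zeta^{\eta-\xi}w(\eta)$.

Introduce clusters $\gamma=(p,r)$ made of $r$ quanta of mode $p$, with size
$r|p|$ and activity $\zeta_p^r/r$. They obey Eq.(\ref{act}) for large $N$.
Since $\exp\sum_r(\zeta x)^r/r=1/(1-\zeta x)$, the cluster states with
occupation numbers $v$ have total weight $\zeta^v$ under $\pi_1$. We may
therefore apply Eq.(\ref{poinc}) to $v=\eta-\xi$ with $M=N-s_0-|\xi|$.
Multiply by $\varpi(\xi)$, sum over $\xi$ and use Eq.(\ref{unity}). The
result is
\begin{equation}
\sum_\eta\sum_{\xi\le\eta}\varpi(\xi)\zeta^{\eta-\xi}w(\eta)[F(\eta)-\bar F(\xi)]^2
\le C\sum_{\eta,p,r}\frac{\zeta_p^r}r\,w(\eta+re_p)[F(\eta+re_p)-F(\eta)]^2 .
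\label{cond}
\end{equation}

Break each difference on the right into $r$ single steps, which cancels the
factor $1/r$. Consider the edge $(\eta',\eta'-e_p)$, with $k=|p|$ and
$s=N-|\eta'|$. There are at most $\eta'_p$ choices for the lower end of a
path through it. The upper end is $\eta'+ie_p$ with $i\ge0$. The edge thus
receives weight at most
\begin{equation}
\eta'_p\sum_{i\ge0}\zeta_p^i\,(s-ki-s_0)_+
\le\eta'_p\,s\,\min\left(\frac{s+k}k,\frac1{1-\zeta_p}\right)1(s>s_0)
\le\frac CK\,k\,\eta'_p\,s(s+k).
\end{equation}
For $k>K$ the last step uses the first entry of the minimum. For $k\le K$ it
uses $1/(1-\zeta_p)\le2\ell/Kk$ and $s>s_0$. The left side of
Eq.(\ref{cond}) is therefore at most $N\Omega\,C{\cal D}(F)/K$.

(iv) {\em The soft average.} With $\hat\xi_p=|p|\xi_p/\ell$, one has
\begin{equation}
\bar F(\xi)=\frac{(F,\varphi_\xi)_*}{(1,\varphi_\xi)_*},\qquad
\varphi_\xi=\prod_{|p|\le K}1(y_p\ge\hat\xi_p)\,e^{-K(y_p-\hat\xi_p)} .
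\end{equation}
Along any sequence on which $\hat\xi$ converges, (a) allows us to replace
$\varphi_\xi$ by a fixed function with an error $o(1)$ in $L^2$. By
Eq.(\ref{B}), the denominator has a positive limit. The numerator tends to
zero, because $f$ tends weakly to zero. Hence $\bar F(\xi)\to0$ uniformly on
$\max_p\hat\xi_p\le R^6$.

On the region where $y_p\le R^6$ for all $|p|\le K$, insert
Eq.(\ref{unity}) and use $F^2\le2(F-\bar F)^2+2\bar F^2$ together with (iii).
On its complement use Eq.(\ref{tight}). This gives
\begin{equation}
\|F\|_*^2\le C\,[1+{\cal D}(F)]\left(\frac1K+\frac KR\right)+o(1).
\end{equation}
Let $N$, $R$ and $K$ tend to infinity in that order. With Eq.(\ref{reduce})
we obtain the result of this section:
\begin{equation}
\|f\|\le1,\quad{\cal E}(f)=O(\ell^2),\quad f\to0\ \text{weakly}
\qquad\Longrightarrow\qquad\|f\|\to0 .
\label{compact}
\end{equation}

\section{Relaxation Spectrum \label{spec}}

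For each integer vector $\delta$ with $\sum_p|p|\delta_p=0$, the operator
${\cal L}$ preserves the sector
\begin{equation}
A=\sum_nf(n)\,|n\rangle\langle n-\delta| .
\end{equation}
Here $f(n)=0$ unless $n$ and $n-\delta$ are both configurations. The sector
$\delta=0$ contains the populations, and the others contain the coherences.
Since ${\cal L}$ is real in this basis, we may take $f$ real.

Let $n,n'$ be integer vectors of level $N$ which differ by the displacement
of a fusion $J$. Let $W$ be its rate, set to zero unless both vectors are
configurations. Let $\tilde W$ be the same rate for $n-\delta,n'-\delta$.
Write $f=f(n)$ and $f'=f(n')$. The matrix elements of $[J,A]$ and
$[J^\dagger,A]$ are $W^{1/2}f-\tilde W^{1/2}f'$ and
$W^{1/2}f'-\tilde W^{1/2}f$. Adding their squares,
\begin{equation}
(A,{\cal L}A)=\frac1{4\Omega}\sum\left[(W^{1/2}+\tilde W^{1/2})^2(f-f')^2
+(W^{1/2}-\tilde W^{1/2})^2(f+f')^2\right].
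\end{equation}
Let $\Gamma(n)$ be the sum of $(W^{1/2}-\tilde W^{1/2})^2$ over all pairs
containing $n$. It follows that
\begin{equation}
(A,{\cal L}A)\ge\tfrac14{\cal E}(f),\qquad
(A,{\cal L}A)\ge\tfrac12\langle\Gamma f^2\rangle .
\label{two}
\end{equation}

Fix a number $\Lambda>0$ different from all the $\lambda_{mm'}$. Finitely
many $\lambda_{mm'}$ lie below it, and we call the corresponding $P_{mm'}$
low. The operator $P_{mm'}$ lies in the sector $m-m'$. By Eq.(\ref{quasi})
and the min-max principle, for large $N$ each sector contains at least as
many eigenvalues of $\ell^{-2}{\cal L}$ below $\Lambda$ as it contains low
$P_{mm'}$.

Suppose that, along a subsequence, some sector $\delta=\delta(N)$ contains
more. Its spectral subspace below $\Lambda$ then contains an operator $A$
with $\|A\|=\|f\|=1$ which is orthogonal to all low $P_{mm'}$. By
Eq.(\ref{quasi}), $A$ is asymptotically orthogonal to each of the other
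$P_{mm'}$ as well. By Eq.(\ref{two}), ${\cal E}(f)\le4\Lambda\ell^2$. After
passing to a further subsequence there are two cases.

(i) {\em The sector $\delta$ is constant.} A normal ordered monomial with
exponents $m,m'$ has matrix elements $\prod_py_p^{(m_p+m'_p)/2}$, up to an
error $o(1)$ in $L^2$. Thus $f$ is asymptotically orthogonal to
$\prod_py_p^{|\delta_p|/2}$ times any polynomial in the $y_p$. On any finite
set of modes containing the support of $\delta$, such functions are dense in
$L^2$ of the exponential law, by the completeness of the generalized
Laguerre polynomials. By (a), $f$ tends weakly to zero. Eq.(\ref{compact})
then contradicts $\|f\|=1$.

In particular, for $\delta=0$ and every such $\Lambda$, the spectral subspace
below $\Lambda$ is asymptotically spanned by the low $P_{mm}$. These have
bounded fourth moments. Splitting any $f$ with $\|f\|\le1$ at a spectral
value $\Lambda'$ therefore gives, for any set $X$ of configurations,
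\begin{equation}
\|f1_X\|\le\left[\frac{{\cal E}(f)}{\Lambda'\ell^2}\right]^{1/2}
+C(\Lambda')\,{\rm P}(X)^{1/4}+o(1).
\label{ui}
\end{equation}
So if ${\cal E}(f)=O(\ell^2)$ and ${\rm P}(X)\to0$, then $\|f1_X\|\to0$.

(ii) {\em The sector $\delta$ leaves every finite set.} Let $\delta^\pm$ be
the positive and negative parts of $\delta$. The function $f$ is supported
on $n\ge\delta^+$. By Eqs.(\ref{geom}) and (\ref{ui}), there is a constant
$R\ge1$ with $|\delta^+|=|\delta^-|\le R\ell$. There is also a mode $p=p(N)$
with $|p||\delta_p|\to\infty$.

Keep in $\Gamma$ only the splittings $p''\to p+p'$ with
$3R\ell\le|p''|\le4R\ell$. For these, $\delta_{p'}=\delta_{p''}=0$. The rates
$W$ and $\tilde W$ then differ only in the factors $n_p+1$ and
$n_p-\delta_p+1$. The squared difference of the square roots of these
factors is at least $\delta_p^2/[8(n_p+|\delta_p|)]$. On the support of $f$
we obtain
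\begin{equation}
\frac{\Gamma}{\ell^2}\ge c\,\frac{|p|^2\delta_p^2}{y_p+R}\cdot
\frac1\ell\sum_{3R\ell\le|p''|\le4R\ell}y_{p''} .
\end{equation}
By (a) and (b), the right side tends to infinity in probability. By
Eq.(\ref{ui}), $\langle\Gamma f^2\rangle/\ell^2\to\infty$. This contradicts
Eq.(\ref{two}).

Both cases are excluded, so the eigenvalue counts agree for large $N$. Let
$\lambda_0\le\lambda_1\le\cdots$ list the numbers $\lambda_{mm'}$, one for
each pair with $|m|=|m'|$. We have proved that
\begin{equation}
\lim_{N\to\infty}\Lambda_i/\ell^2=\lambda_i\qquad\text{for every fixed }i .
\label{limit}
\end{equation}
The zero eigenvalue is simple. The next value is $G$, with multiplicity
$d^2$. It arises when $m$ and $m'$ each consist of one quantum with $k=1$.
This establishes Eq.(\ref{rouse}) and gives
\begin{equation}
\tau=[1+o(1)]\,\tau_0\,\ell^2/G .
\label{tauell}
\end{equation}

\section{Hagedorn Relaxation Time \label{hag}}

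Following PWS, we define the temperature by differentiating the asymptotic
entropy. Eq.(\ref{count}) gives
\begin{equation}
\frac S{k_B}=\frac E{k_BT_g}-\frac{d+3}2\ln\frac E{k_BT_g}+{\rm const},\qquad
k_BT_g=\sqrt{\frac{3\sigma}{\pi d}} .
\end{equation}
From $1/T=\partial S/\partial E$ and Eq.(\ref{ell}),
\begin{equation}
\frac{\pi^2d\,\ell}3=\frac E{k_BT_g}=\frac{d+3}2\,\frac T{T-T_g}.
\label{eos}
\end{equation}
With $\sigma=0.18\ {\rm GeV}^2$, two polarizations give the familiar string
value $k_BT_g\approx293$ MeV. The value $207$ MeV and the exponent $7/2$ of
Ref.\cite{PWS} correspond to $d=4$. Our derivation covers both.

Substituting Eq.(\ref{eos}) into Eq.(\ref{tauell}) gives our main formula,
\begin{equation}
\tau=[1+o(1)]\,\frac{9(d+3)^2}{4\pi^4d^2G}\;\tau_0
\left(\frac{T_g}{T-T_g}\right)^2\qquad(T\to T_g+0^+).
\label{main}
\end{equation}
For $d=2$ and $g=1$ this is Eq.(\ref{announce}). We note three consequences.

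(i) The slow relaxation is that of the size of the string. The excitation
part of the mean square transverse radius is proportional to
$\sum_py_p/|p|^2$. The terms with $|p|>K$ have norm $O(1/K)$, and
$y_p-1=P_{e_pe_p}$. By Eq.(\ref{quasi}), the normalized connected
autocorrelation function of this observable tends, at fixed $t/\tau$, to
\begin{equation}
\frac{90}{\pi^4}\sum_{k=1}^\infty\frac{e^{-k^2t/\tau}}{k^4}.
\end{equation}
This function is independent of $d$ and $g$.

(ii) No initial state is trapped. The Schwarz inequality and the spectral
gap give
\begin{equation}
{\rm Tr}\,\left|\varrho(t)-\Omega^{-1}\right|\le\sqrt\Omega\;e^{-t/\tau}
\label{trace}
\end{equation}
for every initial density matrix. Since $\ln\Omega=O(\ell)$, every state
reaches equilibrium to any fixed accuracy within a time of order at most
$\tau_0[T_g/(T-T_g)]^3$.

(iii) The absence of an exponential divergence is robust. Add to
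Eq.(\ref{lind}) any Hamiltonian at level $N$, and any further Lindblad terms
which leave the microcanonical state stationary. Neither can increase
$\|\varrho-\Omega^{-1}\|$. Multiply the term of each $J$ by an arbitrary
factor not smaller than $N^{-a}$, with $a\ge0$ fixed. The quadratic form of
${\cal L}$ is reduced by at most that factor. Eq.(\ref{trace}) then still
holds with $\tau$ replaced by $N^a\tau$, which in units of $\tau_0$ is again
a power of $1/(T-T_g)$.

\section{Conclusion \label{conc}}

For a string whose phonons split and fuse, the relaxation time does diverge
at the Hagedorn temperature, as PWS anticipated. The divergence is quadratic.
The energy of the string grows as $1/(T-T_g)$, and its longest wavelength is
damped diffusively by the thermal phonons. Eq.(\ref{limit}) shows that every
other slow process, classical or quantum, is built from such long wavelength
modes.

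The exponential in Eq.(\ref{vft}) has a different meaning in this model. In
the golden rule chain, the mean time between visits to a prescribed
configuration is $\Omega$ divided by the total rate of leaving it. That rate
lies between $c\kappa$ and $C\kappa N^4$. By Eq.(\ref{eos}), the logarithm of
this recurrence time in units of $\tau_0$ is $\Phi/k_B(T-T_g)+O(\ln\ell)$,
with $\Phi=(d+3)k_BT_g/2$. The VFT law thus describes the return to one
microstate. Thermal equilibrium is reached long before that.

We have not derived Eq.(\ref{lind}) from QCD. It treats a single string at
fixed energy and leaves out string breaking. On an isolated Lorentz invariant
flux tube, the leading inelastic amplitude splits a left mover and a right
mover together\cite{Cooper}, and that kinetics is not analyzed here. Our
result shows that the Hagedorn density of states does not imply a glass.
Within master equations which preserve the microcanonical state, a VFT law
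would require some three phonon rates to be suppressed by more than any power
of the string energy.

\begin{thebibliography}{99}
\bibitem{Hagedorn} R. Hagedorn, Nuovo Cim. Suppl. {\bf 3}, 147 (1965).
\bibitem{PWS} V. Parihar, A. Widom and Y.N. Srivastava, {\em Thermal Time
Scales in a Color Glass Condensate}, arXiv:hep-ph/0505199.
\bibitem{Lowe} D.A. Lowe and L. Thorlacius, {\em Hot String Soup},
arXiv:hep-th/9408134.
\bibitem{Lee} S. Lee and L. Thorlacius, {\em Strings and D-Branes at High
Temperature}, arXiv:hep-th/9707167.
\bibitem{Frey} A.R. Frey, R. Mahanta, A. Maharana, F. Muia, F. Quevedo and
G. Villa, {\em String Thermodynamics In and Out of Equilibrium: Boltzmann
Equations and Random Walks}, arXiv:2310.11494.
\bibitem{Damian} C. Damian and O. Loaiza-Brito, {\em The Hagedorn Temperature
as a Nonequilibrium Dynamical Bottleneck in String Thermodynamics},
arXiv:2605.06497.
\bibitem{Rouse} P.E. Rouse, J. Chem. Phys. {\bf 21}, 1272 (1953).
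\bibitem{Lin} J. Lin, K.A. Matveev and M. Pustilnik, {\em Thermalization of
acoustic excitations in a strongly interacting one-dimensional quantum
liquid}, arXiv:1208.5550.
\bibitem{HR} G.H. Hardy and S. Ramanujan, Proc. London Math. Soc. {\bf 17},
75 (1918).
\bibitem{Meinardus} G. Meinardus, Math. Z. {\bf 59}, 388 (1954).
\bibitem{Frisch} U. Frisch, M. Lesieur and A. Brissaud, J. Fluid Mech.
{\bf 65}, 145 (1974).
\bibitem{Fristedt} B. Fristedt, Trans. Amer. Math. Soc. {\bf 337}, 703 (1993).
\bibitem{CFYZ} X. Chen, W. Feng, Y. Yin and X. Zhang, {\em Rapid mixing of
Glauber dynamics via spectral independence for all degrees},
arXiv:2105.15005.
\bibitem{CE} Y. Chen and R. Eldan, {\em Localization Schemes: A Framework for
Proving Mixing Bounds for Markov Chains}, arXiv:2203.04163.
\bibitem{AKV} N. Anari, F. Koehler and T.-D. Vuong, {\em Trickle-Down in
Localization Schemes and Applications}, arXiv:2407.16104.
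\bibitem{Caputo} P. Caputo, Stoch. Proc. Appl. {\bf 106}, 223 (2003).
\bibitem{DSC} P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. {\bf 3},
696 (1993).
\bibitem{Cooper} P. Cooper, S. Dubovsky, V. Gorbenko, A. Mohsen and
S. Storace, {\em Looking for Integrability on the Worldsheet of Confining
Strings}, arXiv:1411.0703.
\end{thebibliography}

\end{document}
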